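\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Unbounded families of Yang-Mills connections on projective manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\maketitle

\begin{abstract}
On a fixed K\"ahler-Einstein Fano manifold we construct smooth Yang-Mills connections with uniformly bounded $L^2$-energy on infinitely many non-isomorphic bundles of the same rank. On a second such manifold we construct stationary Yang-Mills connections of bounded energy whose singular sets have codimension six and arbitrarily large measure.
\end{abstract}

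The compactness theory of Yang-Mills (YM) connections in dimension $n\geq 5$ has a single input, a bound on $\int|F|^2$, and one would like to know how much this bound controls. A YM connection is \emph{admissible} if it has finite energy and is smooth outside a closed set of finite $\mathcal H^{n-4}$-measure. It is \emph{stationary} if its energy is critical under the flow of every vector field. We will use two facts about stationary admissible connections on a compact Riemannian manifold.

\begin{itemize}
\item (Monotonicity \cite{Price}\cite{Tian}) Put $\Theta(p,\rho)=\rho^{4-n}\int_{B_\rho(p)}|F|^2$. Then $e^{C\rho}\Theta(p,\rho)$ is nondecreasing for small $\rho$. Any limit of rescalings about $p$ satisfies $\iota_{\partial_\rho}F=0$ wherever the convergence is smooth.

\item (Removable singularity \cite{Tao}) There are $\epsilon_0,\rho_0>0$, depending only on the manifold and the structure group, with the following property. If $\Theta(p,\rho)<\epsilon_0$ for some $\rho<\rho_0$, then the bundle and the connection extend smoothly to a neighbourhood of $p$.
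\end{itemize}

The points where there is no smooth extension form the \emph{essential singular set}. Y.~Li \cite{Li} showed that on a ball in $\C^3$ the energy bounds neither the $\mathcal H^{n-6}$-measure of this set nor the topology of the bundle. He expressed the hope that such behaviour disappears on compact manifolds with special holonomy, and that it is never produced by smooth YM connections. His evidence for the first hope is the case of Hermitian Yang-Mills (HYM) connections on projective manifolds, where Maruyama's boundedness theorem \cite{Maruyama} controls both quantities and leads to a good compactification \cite{GSTW}. He asked for an analytic understanding of this boundedness.

We show that boundedness is false for the YM equation, even on projective manifolds and even for smooth connections. Let $Q_d\subset\CP^{d+1}$ be the smooth quadric with its symmetric metric, and let $S^d\subset Q_d$ be the standard Lagrangian sphere. Give $Q_d\times\CP^1$ the product with a round metric of any radius. For one radius this is K\"ahler-Einstein.

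\begin{thm}\label{smooththm}
There is a constant $C$ such that for every sufficiently large integer $N$, there is a smooth YM connection $A_N$ on an oriented real vector bundle $E_N$ of rank $8$ over $Q_6\times\CP^1$ with
\[
\int|F_{A_N}|^2\leq C,\qquad \langle e(E_N),[S^6\times\CP^1]\rangle=\pm4N .
\]
\end{thm}

\begin{thm}\label{singularthm}
There is a constant $C$ such that for every $N\geq1$, there is a stationary admissible YM connection of rank $5$ over $Q_5\times\CP^1$ with energy at most $C$, whose essential singular set is the product of $S^5$ with $N$ great circles. In particular the $\mathcal H^{n-6}$-measure of the singular set is proportional to $N$.
\end{thm}

Li's examples bubble in codimension four, but ours do not. The idea is that the pullback to $\R^d\setminus\{0\}$ of the Levi-Civita connection of $S^{d-1}$ has locally finite energy for $d\geq5$, and for $d=5,6$ it is unstable \emph{at every scale}. We place this singularity along $S^d\times\CP^1$ and minimize the energy under symmetry constraints which force rapid oscillation along $\CP^1$. The singular connection is a competitor for every $N$, which gives the energy bound. However rapid the oscillation, the instability resolves the singularity at a correspondingly small scale. The main work is to prove that no singularity survives unless the symmetry demands one.

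The closest precedent is due to Gastel \cite{Gastel}. Adapting Smith's joins of harmonic maps \cite{Smith}, he found YM connections on all $SO(6)$-bundles over the round $S^6$ by solving ODEs. We expect that a uniform energy bound can be read off from his construction, so the mechanism on a manifold without special holonomy should be credited to him. In our K\"ahler setting the reduced problem is a system of PDEs. The instability is the analogue of that of the equator map \cite{JK}, and excluding singularities by the instability of tangent cones follows \cite{SU}. The symmetry reductions are of a classical kind \cite{FM}\cite{Manton}, as is the equivariant direct method \cite{Parker}.

\begin{rmk}
These results fall short of settling Li's questions for instantons, which are his main concern.
\begin{itemize}
\item Our connections are not HYM and our metrics are not Ricci-flat. Boundedness for $G_2$- and $Spin(7)$-instantons is not addressed, nor is Tian's codimension conjecture.
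\item We do not claim that the connections of Theorem \ref{singularthm} are limits of smooth ones.
\item What the theorems do show is that no proof of boundedness can rely only on the YM equation, the energy bound, and the compactness and special holonomy of the base.
\end{itemize}
\end{rmk}

\section{Model cones}

Throughout, $d\in\{5,6\}$. The local models are $O(d)$-invariant connections on $(\R^d\setminus\{0\})\times\R^m$, described in section \ref{ansatz}. Such a connection is given by a function $W(t,y)$, where $t>0$ is the radius in $\R^d$ and $y\in\R^m$. Its energy density is a multiple of
\[
t^{-2}|\nabla W|^2+\tfrac{d-2}{2}\,t^{-4}(1-W^2)^2,
\]
so it is flat exactly when $W\equiv\pm1$. The YM equation is
\begin{equation}\label{model}
\operatorname{div}(t^{d-3}\nabla W)+(d-2)t^{d-5}(1-W^2)W=0 .
\end{equation}
Bounded solutions satisfy $|\nabla W|\leq C/t$ by interior estimates. If $W$ is regarded as one component of a vector valued function, the second variation in a perpendicular direction is a positive multiple of
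\[
\mathcal Q_W(\xi)=\int\Big(|\nabla\xi|^2-(d-2)\frac{1-W^2}{t^2}\,\xi^2\Big)t^{d-3}\,dt\,dy,\qquad \xi\in C_c^\infty(\{t>0\}).
\]
The sharp constant in Hardy's inequality for the weight $t^{d-3}$ is $(d-4)^2/4$, which is less than $d-2$. Hence \emph{$\mathcal Q_0$ takes negative values}, and it does so on functions which are radial in $y$ and supported arbitrarily near the origin.

A \emph{cone} is a bounded solution of (\ref{model}) which is homogeneous of degree zero.

\begin{lem}\label{positivecone}
A cone with $0\leq W\leq1$ and $\mathcal Q_W\geq0$ is identically $1$.
\end{lem}

\begin{proof}
By homogeneity, (\ref{model}) also holds on the unit hemisphere with the spherical operators. Integrate it over $\{t>\epsilon\}$. The boundary term is $O(\epsilon^{d-4})$, so $\int t^{d-5}(1-W^2)W=0$. Thus $W\equiv0$ or $W\equiv1$, and the first is excluded by Hardy's inequality.
\end{proof}

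We also need the instability of cones which change sign, with control on the parity of the destabilizing direction.

\begin{lem}\label{unstablecone}
Let $d=6$ and $m=1$, and let $W$ be a cone other than $\pm1$. Then $\mathcal Q_W(\xi)<0$ for some $\xi$. If $W$ is odd in $y$, then $\xi$ can be taken even. If $W$ is even and not zero, then $\xi$ can be taken odd.
\end{lem}

\begin{proof}
Write $(t,y)=\rho(\sech\tau,\tanh\tau)$ and $S=\sech^2\tau$. Then $W=W(\tau)$ has bounded derivative and
\begin{equation}\label{ode}
(SW')'+4S(1-W^2)W=0 .
\end{equation}
Take $\xi=\rho^{-3/2}g(T^{-1}\log\rho)\,\chi(\tau)\cosh\tau$, with $g$ a fixed bump function and $T$ large. Then $\mathcal Q_W(\xi)=T\,q(\chi)\int g^2+O(T^{-1})$, where
\[
q(\chi)=\int\chi'^2+\Big(1+\frac S4-4(1-W^2)\Big)\chi^2\,d\tau .
\]
Since $q$ is continuous on $H^1(\R)$, it suffices to find $\chi\in H^1(\R)$ of the required parity with $q(\chi)<0$.

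Note that $SW'\to0$ at $\pm\infty$. Integrating (\ref{ode}) over a component of $\{W>1\}$ or $\{W<-1\}$ shows that these sets are empty. By uniqueness for ODEs, $|W|<1$. Integrating (\ref{ode}) over $\R$ shows that $W$ has a zero $\tau_0$.

The function $H=\frac12W'^2-(1-W^2)^2$ satisfies $H'=2\tanh\tau\,W'^2$. If $H$ were positive somewhere, then $|W'|$ would be bounded below on a half line, which is impossible. So $H\leq0$. Writing $W=\tanh f$, we obtain
\begin{equation}\label{feq}
f'^2\leq2,\qquad f''=2\tanh\tau\,f'-2W(2-f'^2).
\end{equation}
Hence $1-W^2\geq\chi^2$ for $\chi=\sech(\sqrt2(\tau-\tau_0))$. This function satisfies $-\chi''-4\chi^3=-2\chi$, so
\[
q(\chi)\leq\big(-2+\tfrac54\big)\int\chi^2<0 .
\]
If $W$ is odd we may take $\tau_0=0$, and then $\chi$ is even.

Now let $W$ be even and nonzero. We may assume $W(0)>0$, and we take $\tau_0$ to be the first positive zero. The function $\Psi=W\sech\tau$ satisfies
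\[
-\Psi''=\big(4(1-W^2)+2S-1\big)\Psi,\qquad \Psi'(0)=0,
\]
and the coefficient is at most $5$. By Sturm comparison, $\tau_0\geq\pi/(2\sqrt5)>0.7$.

We claim that $|f'|\leq\frac43$ for $\tau\geq0$. At any $\tau\geq\tau_0$ where $|f'|>\frac43$, (\ref{feq}) gives
\[
|f'|'\geq\tfrac83\tanh(0.7)-\tfrac49>1 .
\]
Then $|f'|$ would eventually exceed $\sqrt2$, a contradiction. On $[0,\tau_0]$ we have $(Sf')'\leq0$, hence $f'\leq0$, hence $f''\leq0$. So $|f'|\leq|f'(\tau_0)|$ there, and the claim follows. Consequently
\[
1-W^2\geq\sech^2z\quad\text{for }\tau\geq0,\qquad z=\tfrac43(\tau-\tau_0).
\]

For $\chi\in H^1_0(0,\infty)$ we have $\int\chi'^2\geq2\int S\chi^2$, because $\tanh\tau$ is a positive solution of $-\chi''=2S\chi$ on $(0,\infty)$. So the odd extension of $\chi$ satisfies
\[
\tfrac12q(\chi)\leq\int_0^\infty\tfrac98\chi'^2+(1-4\sech^2z)\chi^2\,d\tau .
\]
Choose
\[
\chi=e^{-\kappa z}(\kappa+\tanh z),\qquad \kappa=\tanh(4\tau_0/3)>0.73 .
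\]
This vanishes at $\tau=0$ and satisfies $-\chi_{zz}-2\sech^2z\,\chi=-\kappa^2\chi$. Since $\frac98\partial_\tau^2=2\partial_z^2$, the last integral equals $(1-2\kappa^2)\int_0^\infty\chi^2$, which is negative.
\end{proof}

\section{Main ansatz}\label{ansatz}

Let $X=Q_d\times S^2$. The radius of $S^2$ plays no role, and we write the formulae for radius one.

Every point of $Q_d=\{[Z:z_0]:Z\cdot Z+z_0^2=0\}$ has the form
\[
[\,e_1+i\sin t\,e_2:i\cos t\,],\qquad 0\leq t\leq\pi/2,
\]
with $e_1,e_2\in\R^{d+1}$ orthonormal. The locus $t=0$ is the sphere $S^d$, and the locus $t=\pi/2$ is the hyperplane section $Q_{d-1}$. We call $\Sigma=S^d\times S^2$ the \emph{axis}. It has codimension $d$ in $X$.

Over $Q_d\setminus S^d$ we have the rank $d-1$ bundle $V=\{e_1,e_2\}^\perp\subset\R^{d+1}$, with the projected connection $\nabla^V$. For $0<t<\pi/2$, define a 1-form $\eta$ and $V$-valued 1-forms $\alpha,\beta$ by
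\[
de_1=\eta e_2+\beta,\qquad de_2=-\eta e_1+\alpha .
\]
Up to scale, the Fubini-Study metric and its volume density are
\[
dt^2+\sin^2t\,|\alpha|^2+|\beta|^2+\cos^2t\,\eta^2,\qquad \sin^{d-1}t\cos t\,dt .
\]
The structure equations give
\[
F_{\nabla^V}=\alpha\wedge\alpha^T+\beta\wedge\beta^T,\qquad d^{\nabla^V}\alpha=-\eta\wedge\beta .
\]
The form $\cos t\,\alpha$ is smooth across $t=\pi/2$. Indeed $\sin t\cos t\,\alpha$ is twice the real part of $\bar z_0\,\mathrm{pr}_V(dZ)/(|Z|^2+|z_0|^2)$.

Let $L$ be a Euclidean bundle over $(0,\pi/2)\times S^2$, with a metric connection $B$ and a section $w$. On $V\oplus L$ consider the connection
\begin{equation}\label{connection}
A=\begin{pmatrix}\nabla^V&\alpha w^T\\-w\alpha^T&B\end{pmatrix}.
\end{equation}
The diagonal blocks of its curvature are $(1-|w|^2)\alpha\wedge\alpha^T+\beta\wedge\beta^T$ and $F_B$. The upper right block is $-\eta\wedge\beta\,w^T-\alpha\wedge(\nabla_Bw)^T$. With the norm $\frac12\operatorname{tr}(M^TM)$ on skew matrices,
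\begin{equation}\label{density}
|F_A|^2=|F_B|^2+(d-1)\left(\frac{|\nabla_Bw|^2}{\sin^2t}+\frac{d-2}{2}\,\frac{(1-|w|^2)^2}{\sin^4t}+\frac{|w|^2}{\cos^2t}\right)+\binom{d-1}{2}.
\end{equation}
Rescaling about a point of the axis, with $L$ of rank one, gives the model of the previous section.

The ansatz is characterized by symmetry. Let $\sigma$ be the isometry $[Z:z_0]\mapsto[\bar Z:-\bar z_0]$, which sends $e_2$ to $-e_2$. Given a closed subgroup $\Gamma\subset O(3)$ acting on $L$, put
\[
K=O(d+1)\times\langle\sigma\rangle\times\Gamma .
\]
Here $O(d+1)$ acts naturally on $V$ and trivially on $L$, while $\sigma$ acts by $+1$ on $V$ and by $-1$ on $L$.

\begin{lem}\label{invariant}
Over $\{0<t<\pi/2\}$, the $K$-invariant metric connections on $V\oplus L$ are exactly the connections (\ref{connection}) with $B$ and $w$ invariant under $\Gamma$.
\end{lem}

\begin{proof}
The stabilizer of a point in $O(d+1)\times\langle\sigma\rangle$ is generated by $O(d-1)$ and by $\sigma'$, the composite of $\sigma$ with the reflection in $e_2$. The $O(d-1)$-invariant 1-forms with values in $\Lambda^2(V\oplus L)$ are spanned by $\alpha\otimes L$, $\beta\otimes L$, $\eta\otimes\Lambda^2L$, and the $\Lambda^2L$-valued 1-forms on $(0,\pi/2)\times S^2$. The element $\sigma'$ changes the signs of $\alpha$, $\eta$ and $L$, and fixes $\beta$ and $V$. So only the first and last types are invariant.
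\end{proof}

For an invariant connection, $d_A^*F_A$ is invariant. Hence a smooth invariant connection which is critical under compactly supported invariant variations is YM.

\subsection{The scalar ansatz}

Let $(s,\theta)$ be polar coordinates on $S^2$. We use two choices of a group $\Gamma$ and a character $\varepsilon:\Gamma\to\{\pm1\}$.

\begin{itemize}
\item[(a)] $\Gamma$ is the dihedral group generated by the reflections in $N$ equally spaced great circles through the poles, and $\varepsilon=\det$. The \emph{walls} are these circles.
\item[(b)] $\Gamma=O(2)\times\Z_2$ is generated by the rotations in $\theta$, the reflection $\theta\mapsto-\theta$, and the \emph{mirror} $s\mapsto\pi-s$. The character $\varepsilon$ is trivial on $O(2)$ and is $-1$ on the mirror. The only wall is the equator.
\end{itemize}

Take $L=\R$, with $\Gamma$ acting by $\varepsilon$. An invariant connection $A_u$ is then given by a function $w=u(t,y)$ with $u(t,\gamma y)=\varepsilon(\gamma)u(t,y)$. Its energy is $c_1\mathcal E(u)+c_2$, where $c_1>0$ and $c_2$ are fixed and
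\[
\mathcal E(u)=\int\Big(|\nabla u|^2+\frac{d-2}2\,\frac{(1-u^2)^2}{\sin^2t}+u^2\tan^2t\Big)\sin^{d-3}t\,\cos t\,dt\,dy .
\]
Since $d\geq5$, we have $\mathcal E(0)<\infty$. This is the source of all our energy bounds.

\subsection{The twisted ansatz}\label{twisted}

Now let $d=6$, and let $\Gamma$ be as in (b). Let $L_N$ be the product bundle $\R\oplus\C$ over $S^2$ with the following action:
\begin{itemize}
\item rotation by $\theta$ acts by $(1,e^{iN\theta})$;
\item the reflection $\theta\mapsto-\theta$ acts by complex conjugation;
\item the mirror acts by $(-1,1)$.
\end{itemize}
Let $X'$ be the complement in $X$ of $\Sigma$ and of the two copies of $Q_5$ where $t=\pi/2$ and $s\in\{0,\pi\}$. The latter have codimension four. Every $K$-orbit in $X'$ has codimension at most three.

Define $\mathcal C_N$ to be the class of smooth $K$-invariant metric connections on those $K$-equivariant bundles over $X'$ which have the same isotropy representations as $V\oplus L_N$.

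Such a bundle splits into isotypic parts as $V\oplus L$, and Lemma \ref{invariant} applies. Over the rectangle
\[
R=\{0<t<\pi/2,\ 0<s<\pi,\ \theta=0\},
\]
the reflection $\theta\mapsto-\theta$ splits $L$ as $\Pi\oplus\R f$, where $\Pi$ is a plane bundle and $f$ is a unit section. Extend these by rotation. Invariance means that $w$ is a section of $\Pi$, and that $B$ is given by an $SO(2)$-connection $D=d+b$ on $\Pi\to R$ and a section $\phi$ of $\Pi$:
\[
\nabla_Bv=Dv+\langle\phi,v\rangle\,d\theta\,f\quad(v\in\Pi),\qquad \nabla_Bf=-\phi\,d\theta .
\]
In (\ref{density}) we then have
\begin{equation}\label{twisteddensity}
|F_B|^2=|db|^2+\frac{|D\phi|^2}{\sin^2s},\qquad |\nabla_Bw|^2=|Dw|^2+\frac{\langle\phi,w\rangle^2}{\sin^2s}.
\end{equation}
The mirror reverses the orientation of $\Pi$. At the poles, the $\theta$-component of $B$ is the generator of the isotropy action up to sign, so
\begin{equation}\label{pole}
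|\phi|\to N\quad\text{as }s\to0,\pi .
\end{equation}

If $A_u$ is a scalar connection of type (b) which is smooth off $\Sigma$, then its direct sum with the product connection on $\C$ belongs to $\mathcal C_N$ for every $N$. This sum has the same energy as $A_u$.

\section{Variational problem}

We begin with an observation which applies to both forms of the ansatz.

\begin{lem}\label{blowup}
Let $A$ be a $K$-invariant admissible YM connection on $X$ whose energy is not decreased by the flow of any $K$-invariant vector field. Then $A$ is stationary. Suppose that $p\in\Sigma$ is an essential singularity, and that a sequence of rescalings about $p$ converges smoothly away from $T_p\Sigma$. Then the limit is not flat, and it satisfies $\iota_{\partial_\rho}F=0$.
\end{lem}

\begin{proof}
The first variation of the energy along a vector field is linear in the field and $K$-invariant. It is therefore unchanged by averaging the field over $K$, so it vanishes.

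The part of $B_\rho(p)$ within distance $\delta\rho$ of $\Sigma$ is covered by $C\delta^{d-n}$ balls of radius $\delta\rho$. By monotonicity, it carries energy at most $C\delta^{d-4}\rho^{n-4}$. On the other hand, $\Theta(p,\rho)\geq\epsilon_0$ by the removable singularity theorem. Taking $\delta$ small shows that the limit is not flat. The last assertion is part of the monotonicity statement.
\end{proof}

\subsection{Singular examples}

\begin{prop}\label{scalar}
In both cases (a) and (b), $\mathcal E$ attains its infimum among equivariant $H^1_{loc}$ functions on $(0,\pi/2)\times S^2$. For any minimizer $u$, the connection $A_u$ is a stationary admissible YM connection. Its essential singular set is the product of $S^d$ with the walls.
\end{prop}

\begin{proof}
Truncation to $[-1,1]$ lowers $\mathcal E$ unless $|u|\leq1$ already. A minimizer therefore exists by the direct method, and every minimizer is a smooth solution of the Euler-Lagrange equation with $|u|\leq1$.

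We first check smoothness at $t=\pi/2$. Consider $U=ue^{i\vartheta}$ on the product of $S^2$ with the disc whose metric is $dt^2+\cos^2t\,d\vartheta^2$. Near the centre of the disc, $\mathcal E$ is a Dirichlet energy for $U$ with a smooth positive weight, plus a smooth potential. The bounded $H^1$ function $U$ solves the associated semilinear equation away from the centre. The centre has zero capacity, so $U$ is a weak solution across it and is smooth. Hence $u/\cos t$ is a smooth function of $\cos^2t$ and $y$. Since $\cos t\,\alpha$ is smooth, $A_u$ is a smooth YM connection on $X\setminus\Sigma$. By Lemma \ref{invariant}, pullback by an invariant flow gives another competitor, so Lemma \ref{blowup} applies.

Fix a component $\Omega$ of the complement of the walls. Replacing $u$ by $|u|$ over $\Omega$ and extending equivariantly gives another minimizer. By the strong maximum principle, either $u\equiv0$ or $u$ has a strict sign over $\Omega$. The first case is impossible, because $\mathcal Q_0$ has negative directions with arbitrarily small support, and these can be transplanted to $\Omega$ and extended equivariantly. In case (b) we centre them at the pole. So we may assume that $u>0$ over $\Omega$.

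Thus $u$ is a positive solution of the linear equation associated with the quadratic form
\[
\int\Big(|\nabla\xi|^2-(d-2)\frac{1-u^2}{\sin^2t}\,\xi^2+\xi^2\tan^2t\Big)\sin^{d-3}t\,\cos t\,dt\,dy .
\]
The substitution $\xi=u\zeta$ shows that this form is nonnegative on functions compactly supported in $(0,\pi/2)\times\Omega$.

Suppose that $p\in S^d\times\Omega$ is an essential singularity. By interior estimates, a sequence of rescalings of $u$ converges smoothly on $\{t>0\}$ to a solution $W$ of (\ref{model}) with $0\leq W\leq1$ and $\mathcal Q_W\geq0$. By Lemma \ref{blowup}, $W$ is a cone and is not flat. This contradicts Lemma \ref{positivecone}.

Finally, $u$ vanishes over the walls, so $|F_{A_u}|\geq c\,t^{-2}$ there by (\ref{density}). Every point of the axis lying over a wall is therefore an essential singularity.
\end{proof}

Take $d=5$ and case (a). The energy of $A_u$ is at most $c_1\mathcal E(0)+c_2$, which does not depend on $N$. This proves Theorem \ref{singularthm}.

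\subsection{The twisted minimizer}

From now on $d=6$. Let $\mathfrak m$ be the energy of a minimizing scalar connection of type (b). As noted in section \ref{twisted}, the infimum of the energy over $\mathcal C_N$ is at most $\mathfrak m$.

\begin{prop}\label{existence}
The energy attains its infimum over $\mathcal C_N$ at a connection $A_N$ with $|w|\leq2$ and $|\phi|\leq N+2$. This connection is stationary, and it extends smoothly to $X\setminus\Sigma$.
\end{prop}

\begin{proof}
Let $A_i$ be a minimizing sequence. For $c>0$, choose a smooth 1-Lipschitz radial map of the plane which fixes the disc of radius $c$, and sends its complement into the annulus $c\leq|v|\leq c+1$. Apply it to $w$ with $c=1$, and to $\phi$ with $c=N+1$. By (\ref{density}) and (\ref{twisteddensity}) this does not increase the energy. It preserves smoothness on $X'$, because $|w|^2$ is smooth there, while $|\phi|^2$ is smooth away from the poles and $\phi$ is unchanged near them by (\ref{pole}). So we may assume the stated bounds along the sequence.

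\emph{Local compactness.} Near any point of $X'$, choose a ball $\Delta$ normal to the orbit, so that $\dim\Delta\leq3$. Choose also a small submanifold $P\subset K$ through the identity such that $P\times\Delta\to X'$ is a chart. Since $|F_{A_i}|$ is invariant, its $L^2$ norm on $\Delta$ is bounded. This is a subcritical bound. After shrinking $\Delta$ independently of $i$, Uhlenbeck's theorem \cite{Uhlenbeck} gives Coulomb gauges for $A_i|_\Delta$ whose connection forms $a_i$ are bounded in $W^{1,2}(\Delta)$. Spread these gauges over the chart by the action of $P$.

The remaining components of $A_i$ are then linear combinations, with fixed smooth coefficients, of the endomorphisms
\[
\Psi_i(\xi)=\nabla^{A_i}_\xi-\mathcal L_\xi\quad\text{on }\Delta,\qquad \xi\in\operatorname{Lie}K .
\]
These are uniformly bounded, because $w$ and $\phi$ are. Invariance gives $\nabla^{A_i}\Psi_i(\xi)=\pm\iota_\xi F_{A_i}$, so they are also bounded in $W^{1,2}(\Delta)$. Along a subsequence, $(a_i,\Psi_i)$ converges weakly in $W^{1,2}(\Delta)$ and strongly in $L^4(\Delta)$.

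\emph{Regularity of the limit.} Let $c$ be a smooth test form supported in the chart. Regard it as a variation of $A_i$ in the gauge just chosen, and let $\bar c_i$ be its average over $K$. Both $\|\bar c_i\|_{L^\infty}$ and $\|d_{A_i}\bar c_i\|_{L^2}$ are bounded, and $A_i+\epsilon\bar c_i\in\mathcal C_N$. Since the sequence is minimizing,
\[
\langle F_{A_i},d_{A_i}c\rangle_{L^2}=\langle F_{A_i},d_{A_i}\bar c_i\rangle_{L^2}\to0 .
\]
So the limit is a weak YM connection. Together with the Coulomb condition, the YM equation is an elliptic system for $(a,\Psi)$ on $\Delta$. Its nonlinearities are subcritical for $W^{1,2}$ in dimension at most three, so the limit is smooth.

\emph{Patching.} Cover $X'$ by countably many such charts and pass to a diagonal subsequence. The transition functions and the maps giving the action of $K$ intertwine the connections. They are therefore bounded in $W^{1,6}$ on slices and, by the bound on $\Psi_i$, equicontinuous. Passing to uniform limits, we obtain an equivariant bundle over $X'$ with an invariant connection $A_N$. The limiting maps are smooth, because they intertwine smooth connections. Uniform convergence preserves the characters of the isotropy representations, so $A_N\in\mathcal C_N$. It is a minimizer by lower semicontinuity, and it inherits the bounds on $w$ and $\phi$.

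\emph{Extension.} The set $X\setminus X'$ has finite $\mathcal H^{n-4}$-measure, so $A_N$ is admissible. Invariant flows preserve $X'$ and $\mathcal C_N$, so $A_N$ is stationary by Lemma \ref{blowup}. Let $p$ lie on one of the two copies of $Q_5$. The $\rho$-neighbourhood of this orbit contains at least $c\rho^{4-n}$ disjoint translates of $B_\rho(p)$. Hence $\Theta(p,\rho)$ is bounded by a constant times the energy in that neighbourhood, which tends to zero with $\rho$. The removable singularity theorem applies at $p$.
\end{proof}

\subsection{Regularity along the axis}

We treat the poles of $S^2$ separately from the other points.

\begin{prop}\label{offpoles}
For every $N$, the connection $A_N$ has no essential singularity at a point of $\Sigma$ with $0<s<\pi$.
\end{prop}

\begin{proof}
Suppose there is one, at $s=s_0$. Rescale the rectangle $R$ about $(0,s_0)$ by factors $\rho^{-1}\to\infty$, so that it exhausts the half plane $\{t>0\}$. The field $\phi$ is a component of the connection, so it rescales to $\rho\phi$, which tends to zero uniformly.

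By monotonicity, the rescaled fields have bounded energy on compact subsets of the half plane. In an abelian Coulomb gauge they solve a subcritical elliptic system in two variables, so a subsequence converges in $C^\infty_{loc}$. The limit $(b,w)$ is a critical point of
\[
\int\Big(|db|^2+\frac{5|Dw|^2}{t^2}+\frac{10(1-|w|^2)^2}{t^4}\Big)t^5\,dt\,dy .
\]
By Lemma \ref{blowup}, it is not flat and it satisfies $\iota_{\partial_\rho}F=0$.

In two variables this forces $db=0$. In the gauge $b=0$, it also forces $w$ to be homogeneous of degree zero. The Euler-Lagrange equation for $b$ now says that $w\wedge dw=0$. Thus the two components of $w$ solve the same linear second order ODE and have zero Wronskian. It follows that $w=We$, where $e$ is a constant unit vector and $W$ is a cone other than $\pm1$.

Consider the variation $\delta w=\xi e^\perp$, $\delta b=0$, $\delta\phi=0$, with $\xi$ compactly supported in the half plane. Transplant it to $A_N$ at scale $\rho$. By smooth convergence, the rescaled second variations converge to a positive multiple of $\mathcal Q_W(\xi)$. Since $A_N$ is minimizing, it remains to find $\xi$ with $\mathcal Q_W(\xi)<0$ for which the variation respects the mirror symmetry.

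If $s_0\neq\pi/2$, we take any $\xi$ provided by Lemma \ref{unstablecone}, and add the mirror image of the transplanted variation.

If $s_0=\pi/2$, the mirror acts on the limit by $y\mapsto-y$ together with a constant reflection of the plane $\Pi$. Invariance of $We$ leaves two cases.
\begin{itemize}
\item The reflection reverses $e$ and fixes $e^\perp$, and $W$ is odd. We include $W\equiv0$ here. The variation is invariant when $\xi$ is even.
\item The reflection fixes $e$ and reverses $e^\perp$, and $W$ is even and nonzero. The variation is invariant when $\xi$ is odd.
\end{itemize}
In each case Lemma \ref{unstablecone} supplies a function $\xi$ of the required parity. Averaging the transplanted variation over the mirror does not change its limit. This contradicts minimality.
\end{proof}

At the poles we use that $N$ is large. By (\ref{twisteddensity}), the component of $w$ along $\phi$ then acquires a large mass, and the problem degenerates to the scalar one.

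\begin{prop}\label{limit}
Every sequence $N\to\infty$ has a subsequence along which
\[
|F_{A_N}|^2\,dvol\rightharpoonup|F_{A_u}|^2\,dvol
\]
as measures on $X$, where $u$ is a scalar minimizer of type (b).
\end{prop}

\begin{proof}
Write $(b,\phi,w)$ for the fields of $A_N$. Let $J$ be the rotation of $\Pi$ through a right angle, and put
\[
\nu=\phi/N,\qquad u_N=\langle w,J\nu\rangle .
\]
The function $u_N$ is gauge invariant. It is odd under the mirror, because the mirror reverses $J$.

The energy of $A_N$ is at most $\mathfrak m$. By (\ref{twisteddensity}), both $D\nu$ and $\langle\nu,w\rangle$ tend to zero in $L^2_{loc}(R)$. By (\ref{pole}),
\[
\big||\nu|(t,s)-1\big|\leq\int_0^s|D\nu|(t,s')\,ds',
\]
and the bound on $\int|D\phi|^2/\sin s$ gives $|\nu|\to1$ in $L^2_{loc}(R)$. We also have
\[
|\nabla u_N|\leq(1+2/N)|Dw|+2|D\nu|,\qquad |w|^2|\nu|^2=u_N^2+\langle\nu,w\rangle^2 .
\]
Hence, along a subsequence, $u_N$ converges weakly in $H^1_{loc}(R)$ to an odd function $u$, and $|w|\to|u|$ in $L^2_{loc}(R)$.

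Discarding $|F_B|^2$ and $\langle\phi,w\rangle^2$ in (\ref{density}), lower semicontinuity gives
\begin{equation}\label{lsc}
\int_U|F_{A_u}|^2\leq\liminf\int_U|F_{A_N}|^2
\end{equation}
for every invariant open set $U\subset X$. The function $u$ is bounded and has finite energy, so it is $H^1_{loc}$ across the poles and is a competitor for the scalar problem. Taking $U=X$, the left side of (\ref{lsc}) is at least $\mathfrak m$ and the right side is at most $\mathfrak m$. Thus $u$ is a minimizer and the total energies converge. As all the measures are invariant, this and (\ref{lsc}) imply weak convergence.
\end{proof}

\begin{prop}\label{smooth}
For all sufficiently large $N$, the connection $A_N$ extends to a smooth YM connection on a bundle $E_N\to X$.
\end{prop}

\begin{proof}
Suppose this fails along a sequence $N\to\infty$. By Propositions \ref{existence} and \ref{offpoles}, the essential singularities lie in $S^6\times\{\text{poles}\}$. This set is a single $K$-orbit, so any fixed point $p$ of it is singular for the whole sequence.

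Pass to the subsequence of Proposition \ref{limit}. By Proposition \ref{scalar}, $A_u$ is smooth near $p$. So $\Theta_{A_u}(p,\rho)<\epsilon_0$ for some $\rho<\rho_0$. By Proposition \ref{limit}, the same inequality holds for $A_N$ when $N$ is large. The removable singularity theorem gives a contradiction.
\end{proof}

\subsection{Topological type}

Each element of $K$ acts on $E_N|_{X'}$ by a parallel isomorphism. Since $X\setminus X'$ has codimension at least four, the action extends smoothly to $E_N$. The bundle is orientable, because $X$ is simply connected.

The stabilizer of a point of $\Sigma$ contains $O(6)$. By continuity in $t$, the restriction of the fibre to $O(5)$ is $\R^5\oplus\R^3$, with trivial action on $\R^3$. The irreducible representations of $O(6)$ of dimension at most $8$ are the trivial and standard ones and their twists by the determinant. So the fibre must be $\R^6\oplus\R^2$, with trivial action on $\R^2$. Therefore
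\[
E_N|_{S^6\times S^2}\cong(TS^6\otimes\ell)\oplus L',
\]
where $\ell$ and $L'$ are $\Gamma$-equivariant bundles over $S^2$ of ranks one and two.

The isotropy groups in $\Gamma$ act trivially on $\ell$, because they act trivially on $V$. Hence the isotropy representations of $L'$ are those of $L_N$ with one trivial summand removed. This has two consequences:
\begin{itemize}
\item at each pole, the rotations act on $L'$ with weight $\pm N$;
\item the mirror acts with determinant $-1$ over the equator, so it reverses the orientation of $L'$.
\end{itemize}
The mirror commutes with the rotations and exchanges the poles. So with respect to an orientation of $L'$, the two weights are opposite. The Euler number of an equivariant oriented plane bundle over $S^2$ is, up to sign, the difference of its weights at the poles. Hence $L'$ has Euler number $\pm2N$. Since $\ell$ is trivial and $\chi(S^6)=2$,
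\[
\langle e(E_N),[S^6\times S^2]\rangle=\pm4N .
\]
The energy of $A_N$ is at most $\mathfrak m$, which does not depend on $N$. This completes the proof of Theorem \ref{smooththm}.

\begin{rmk}
By Proposition \ref{limit}, the sequence $A_N$ has no defect measure. Infinitely many topological types therefore accumulate, with no loss of energy, at a connection whose singular set $S^6\times S^1$ has codimension seven.
\end{rmk}

\end{document}
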